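\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\volp}{\operatorname{vol}^{\perp}}
\newcommand{\cut}{{\backslash\backslash}}
\newcommand{\bdy}{\partial}

\title{Right-angled volume as a simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

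\begin{document}

\begin{abstract}
Champanerkar, Kofman and Purcell attached right-angled ideal polyhedra to a
prime alternating link in three ways, proved that the three collections agree,
and showed that twice their total volume is a lower bound for the hyperbolic
volume of the link. We give short proofs of these theorems. The three
collections agree because each is computed by the same recursion on the
four-edge cuts of the projection graph. The lower bound follows by tracking
simplicial volume through two doublings, with no normal surface theory and no
classification of essential annuli.
\end{abstract}

\maketitle

\section{Introduction}

The projection graph of an alternating link appears twice in hyperbolic
geometry. It is the $1$--skeleton of the two ideal polyhedra that make up the
link complement, and, when it is sufficiently connected, it is also the
$1$--skeleton of a right-angled ideal polyhedron. How do the volumes compare?
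Champanerkar, Kofman and Purcell~\cite{CKP} gave an answer for every prime
alternating link. They extracted right-angled polyhedra from a diagram by three
different procedures, proved that the outcome is always the same, and used it
to bound the volume of the link from below.

In this paper we reach these results by a shorter route. The proof
in~\cite{CKP} cuts and doubles the link complement twice, and at each stage it
locates the essential annuli and recognizes the Seifert fibered pieces. Here we
instead assemble the twice-doubled manifold from pieces whose geometry is
evident. Only one number, the simplicial volume, is carried through the two cuts.

\subsection*{Combinatorics}
Conway~\cite{Conway} described link diagrams in terms of basic polyhedra. A
canonical form of this decomposition is due to Bonahon and Siebenmann~\cite{BS};
see Quach Hongler and Weber~\cite{QW}, and Atkinson~\cite{Atkinson} for Coxeter
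orbifolds. In Section~\ref{Sec:comb}, we prove the part we need by the standard
uncrossing argument for minimum cuts (compare~\cite{CE}). This gives a
collection $\PP(L)$ of right-angled polyhedra that obeys a simple recursion.

\subsection*{Geometry}
The idea of doubling along both checkerboard surfaces comes
from~\cite{CKPgmax}, whose authors credit ideas of Agol. In~\cite{CKP}, the
resulting \emph{guts polyhedra} are found using normal surfaces, Lackenby's
analysis of annuli~\cite{Lackenby}, and a theorem of Meeks and
Scott~\cite{MeeksScott}. In Section~\ref{Sec:geom}, we keep only the
observation from~\cite{CKP} that a square in the diagram doubles to a torus.
Every piece cut out by a maximal family of such tori is visibly either
hyperbolic or a product.

\subsection*{Topology}
The \emph{tangle polyhedra} and \emph{Andreev polyhedra} of~\cite{CKP} are
obtained by cutting the diagram and discarding simple tangles, following
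Thistlethwaite~\cite{Thistlethwaite}. In Section~\ref{Sec:top}, we show that
the discarded tangles contribute nothing to the recursion. This proves the
first main theorem of~\cite{CKP}.

\begin{named}{Theorem~\ref{Thm:Equal}}
The guts polyhedra, tangle polyhedra and Andreev polyhedra of a prime
alternating link $L$ all equal $\PP(L)$. In particular they are right-angled
ideal polyhedra that depend only on $L$.
\end{named}

\subsection*{Right-angled volume}
The \emph{right-angled volume} $\volp(L)$ is twice the total volume of these
polyhedra. In Section~\ref{Sec:vol}, we prove the second main theorem
of~\cite{CKP}, without using Section~\ref{Sec:top}.

\begin{named}{Theorem~\ref{Thm:Bound}}
Every hyperbolic alternating link $L$ satisfies $\volp(L)\leq\vol(L)$.
\end{named}

As in~\cite{CKP}, the analytic input is the general inequality of Agol, Storm
and Thurston~\cite{AST} for an essential surface in a hyperbolic manifold.
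Adams et al.~\cite{Adams} also iterate that inequality, under the hypothesis
that the doubled pieces are hyperbolic. Our doubles usually are not, so we
first extend it to toroidal manifolds. After that, we need only check that two
surfaces are essential, and one lemma about graphs handles both. No result
of~\cite{CKP} is used; we refer to that paper only for definitions.

\section{Combinatorics}\label{Sec:comb}

Throughout, $L$ is a nontrivial, non-split, prime alternating link, given by a
reduced alternating diagram on $S^2$. By Menasco~\cite{Menasco84}, such a
diagram is connected and prime. Conversely, a connected, prime, reduced
alternating diagram represents a non-split prime link.

\subsection{Splitting along squares}
For a set $A$ of vertices of a graph, let $\delta(A)$ be the number of edges
joining $A$ to its complement $A^c$. Checking edge by edge gives
\begin{equation}\label{Eq:Submod}
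\delta(A\cap A')+\delta(A\cup A')\:\leq\:\delta(A)+\delta(A').
\end{equation}

\begin{definition}
A \emph{prime graph} is a $4$--valent graph $\Gamma\subset S^2$ with at least
two vertices, such that $\delta(A)\geq4$ whenever $A$ and $A^c$ are nonempty. A
\emph{square} is a set $A$ with $\delta(A)=4$. It is \emph{nontrivial} if $A$
and $A^c$ each have at least two vertices.
\end{definition}

In a $4$--valent graph $\delta(A)$ is even, so the projection graph of $L$ is a
prime graph. The faces of a prime graph can be checkerboard colored red and
blue. Each face has at least two edges, and two faces share at most one edge.

If $A$ is a square, then $A$ and $A^c$ span connected subgraphs, since each of
their components emits at least four edges. By planar duality, they are
separated by a simple closed curve that meets $\Gamma$ in four points. We call
this curve a square as well; it is a $4$--circuit of the dual graph. Let
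$\Gamma/A$ be obtained by shrinking the disk containing $A$ to a vertex. To
\emph{split} $\Gamma$ along $A$ is to replace it by $\Gamma/A$ and
$\Gamma/A^c$. These graphs are prime, because their edge cuts are edge cuts of
$\Gamma$. If $A$ is nontrivial, both have fewer vertices than $\Gamma$.

Call a prime graph \emph{basic} if it has no nontrivial square. The only prime
graphs with at most three vertices are the standard projections of the Hopf
link and the trefoil. We call these two \emph{small}, and all other basic
graphs \emph{polyhedral}.

\begin{lemma}\label{Lem:Andreev}
A polyhedral graph is simple and $3$--connected. It is the $1$--skeleton of a
right-angled ideal hyperbolic polyhedron, unique up to isometry.
\end{lemma}

\begin{proof}
A prime graph has no loops. Two vertices joined by more than one edge would
form a nontrivial square, so the graph is simple. Suppose that deleting at most
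two vertices leaves nonempty sets $A$ and $A'$ with no edge between them. Then
$\delta(A)+\delta(A')\leq8$, so $A$ is a square, necessarily trivial. Thus $A$
is a single vertex with at most two neighbors, which is impossible. So the
graph is $3$--connected, and by Steinitz's theorem it is the $1$--skeleton of a
convex polyhedron.

We apply Andreev's theorem in the form given by Rivin~\cite{Rivin}. Exterior
angles in $(0,\pi)$ on the edges of such a graph are realized by a convex ideal
polyhedron if and only if they sum to $2\pi$ around each vertex, and to more
than $2\pi$ along every other simple circuit of the dual graph. The realization
is unique up to isometry. When all angles are $\pi/2$, these conditions hold
because the graph is prime and has no nontrivial square.
\end{proof}

We identify a polyhedral graph with its right-angled polyhedron.

\subsection{The recursion}

\begin{proposition}\label{Prop:Unique}
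Split a prime graph $\Gamma$ along nontrivial squares until all graphs are
basic. The collection $\PP(\Gamma)$ of polyhedral graphs that result, counted
with multiplicity, is independent of all choices. For every square $A$,
\begin{equation}\label{Eq:Rec}
\PP(\Gamma)=\PP(\Gamma/A)\sqcup\PP(\Gamma/A^c).
\end{equation}
\end{proposition}

\begin{proof}
By induction on the number of vertices, the outcome depends only on the first
square $A$ that is used. Call it $\PP_A$, and let $A'$ be another nontrivial
square.

Suppose the two are \emph{nested}, meaning that $A\subset A'$ after passing to
complements if necessary. Then we can split along both, in either order, and
obtain the same three graphs. So $\PP_A=\PP_{A'}$.

Otherwise, $A$ and $A'$ divide the vertices into four nonempty parts. By
\eqref{Eq:Submod} and primeness, $A\cap A'$ is a square, and by symmetry so are
the other three parts. If one part $C$ has at least two vertices, then it is a
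nontrivial square nested with both $A$ and $A'$, and $\PP_A=\PP_C=\PP_{A'}$. If
not, then $\Gamma$ has four vertices, and $\PP_A$ and $\PP_{A'}$ are both empty.

This also proves \eqref{Eq:Rec} for nontrivial squares. A trivial square splits
$\Gamma$ into a copy of $\Gamma$ and a small graph.
\end{proof}

\begin{corollary}\label{Cor:Invariant}
The collection $\PP(\Gamma)$ is the same for all reduced alternating diagrams
of $L$. We denote it by $\PP(L)$.
\end{corollary}

\begin{proof}
By Menasco and Thistlethwaite~\cite{MT}, any two such diagrams are related by
flypes. A flype turns over a tangle with crossing set $A$, moves one crossing
past it, and fixes the set $C$ of remaining crossings. Split along $A$ and $C$,
omitting either one if it is empty. Both before and after the flype, we obtain
$\Gamma/A^c$ up to reflection, $\Gamma/C^c$, and a small graph. Now apply
\eqref{Eq:Rec}.
\end{proof}

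\section{Geometry}\label{Sec:geom}

\subsection{Background on simplicial volume}
Let $M$ be a compact orientable $3$--manifold whose boundary consists of tori.
Write $V(M)=v_{\rm tet}\|M,\bdy M\|$, where $\|\cdot\|$ is the Gromov norm and
$v_{\rm tet}$ is the volume of the regular ideal tetrahedron. This number is
nonnegative and additive over components. We use two standard facts
\cite{Gromov, Soma, Thurston}; for the second, see also
\cite[Theorem~3]{BBFIPP}.
\begin{enumerate}
\item[(V1)] If $M$ is hyperbolic, then $V(M)=\vol(M)$. If $M$ is Seifert
fibered, then $V(M)=0$.
\item[(V2)] If disjoint tori cut $M$ into pieces $M_i$, then
$V(M)\leq\sum V(M_i)$, with equality if the tori are incompressible.
\end{enumerate}
For a properly embedded surface $S\subset M$, let $M\cut S$ be the result of
removing an open regular neighborhood of $S$. Let $D(M\cut S)$ be its double
along the frontier of that neighborhood.

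\subsection{Reflecting the checkerboard polyhedron}
For a prime graph $\Gamma$, let $P(\Gamma)$ be a $3$--ball with $\Gamma$ on its
boundary and with the vertices truncated. Double $P(\Gamma)$ along its blue
faces to obtain $H(\Gamma)$. Then double $H(\Gamma)$ along its red faces to
obtain $N(\Gamma)$. Thus $N(\Gamma)$ is an orientable manifold made of four
copies of $P(\Gamma)$, with one boundary torus for each vertex of $\Gamma$.

\begin{proposition}\label{Prop:N}
Let $\Gamma$ be a prime graph.
\begin{enumerate}
\item If $\Gamma$ is small, then $N(\Gamma)$ is Seifert fibered.
\item If $\Gamma$ is polyhedral, then $N(\Gamma)$ is hyperbolic, and is tiled
by four copies of the right-angled polyhedron.
\item A square $A$ gives an incompressible torus that cuts $N(\Gamma)$ into
$N(\Gamma/A)$ and $N(\Gamma/A^c)$.
\end{enumerate}
Consequently,
\begin{equation}\label{Eq:VN}
V(N(\Gamma))=4\sum_{Q\in\PP(\Gamma)}\vol(Q).
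\end{equation}
\end{proposition}

\begin{proof}
(1) For the Hopf graph, $N(\Gamma)=T^2\times I$. For the trefoil graph,
$P(\Gamma)$ is a hexagonal prism. Its top and bottom have one color, and three
alternate sides have the other. So $N(\Gamma)$ is the product of a pair of
pants and a circle.

(2) Reflections in the faces of the right-angled polyhedron generate a discrete
group, with the polyhedron as fundamental domain. Map this group to $(\Z/2)^2$
by sending red reflections to $(1,0)$ and blue reflections to $(0,1)$. The map
is injective on the stabilizers of faces and edges, so its kernel acts freely
on $\HH^3$. The quotient is the interior of $N(\Gamma)$.

(3) The square bounds a disk in $P(\Gamma)$ whose sides lie alternately on red
and blue faces, so the four copies of this disk form a torus. Cutting along the
disk gives $P(\Gamma/A)$ and $P(\Gamma/A^c)$, with the disk as a truncation
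face of each. Hence the torus cuts $N(\Gamma)$ as claimed. It remains to know
that every manifold $N(\Gamma)$ has incompressible boundary. For basic graphs
this follows from (1) and (2). It follows in general by induction, since gluing
along incompressible tori is injective on the fundamental groups of the pieces.

Finally, split $\Gamma$ into basic graphs and apply (V1) and (V2) to obtain
\eqref{Eq:VN}.
\end{proof}

\subsection{Identifying the guts polyhedra}
Let $M$ be the exterior of $L$, with projection graph $\Gamma$ and checkerboard
surfaces $B$ (blue) and $R$ (red). Cutting $M$ along both surfaces gives two
copies of $P(\Gamma)$. To recover $M$, each face of one copy is glued to the
corresponding face of the other by a rotation taking edges to
edges~\cite{Menasco83}. Thus $M\cut B$ consists of the two copies glued along
their red faces only.

Set $X=D(M\cut B)$, and let $DR\subset X$ be the union of the doubled red
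faces. Cutting $X$ along $DR$ undoes all the red gluings. What remains is each
copy of $P(\Gamma)$ doubled along its blue faces. Therefore
\begin{equation}\label{Eq:Double}
X\cut DR=H(\Gamma)\sqcup H(\Gamma),\qquad
D(X\cut DR)=N(\Gamma)\sqcup N(\Gamma).
\end{equation}

\begin{definition}[Guts polyhedra {\cite[Definition~2.2]{CKP}}]
Cut $P(\Gamma)$ along disjoint squares whose tori divide $D(X\cut DR)$ into
hyperbolic and Seifert fibered pieces, and collapse each square to an ideal
vertex. The \emph{guts polyhedra} are the resulting polyhedra that give
hyperbolic pieces. Eight copies of them make up the hyperbolic part of
$D(X\cut DR)$.
\end{definition}

\begin{corollary}\label{Cor:Guts}
Such a family of squares exists. For any such family, the guts polyhedra are
$\PP(L)$, and the hyperbolic structure on the pieces makes them right-angled.
\end{corollary}

\begin{proof}
By \eqref{Eq:Double} and Proposition~\ref{Prop:N}, splitting $\Gamma$ into
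basic graphs gives such a family. Now take any such family, and let $\Gamma'$
be one of the resulting graphs. If $N(\Gamma')$ is Seifert fibered, then
$\PP(\Gamma')$ is empty by (V1) and \eqref{Eq:VN}. If $N(\Gamma')$ is
hyperbolic, then $\Gamma'$ is not small. Nor does it have a nontrivial square,
for that would give an incompressible torus with at least two boundary
components of $N(\Gamma')$ on each side. So $\Gamma'$ is polyhedral. The result
follows from \eqref{Eq:Rec} and Proposition~\ref{Prop:N}(2).
\end{proof}

\section{Topology}\label{Sec:top}

A square in the diagram caps off to a sphere meeting $L$ in four points. If the
square is nontrivial, this is a \emph{visible Conway sphere}. Disjoint squares
cut $(S^3,L)$ into tangles, which we call \emph{pieces}, and we call the
boundary spheres of a piece its \emph{holes}. The \emph{crossing closure} of a
piece $T$ fills each hole with one crossing so that the diagram stays
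alternating. Its projection graph, the \emph{graph of $T$}, is the
corresponding graph in the splitting of $\Gamma$. Write $\PP(T)$ for the
polyhedra of this graph.

The \emph{hollow elementary tangle} has three holes, with each pair joined by
two parallel unknotted arcs. A piece is \emph{elementary} if it is homeomorphic
to this tangle with some, all or none of its holes filled by rational tangles.
Examples are the pieces with small graph, and the \emph{trivial} tangles,
namely rational tangles and the product $(S^2,\text{four points})\times I$. Two
spheres are \emph{parallel} if they cobound such a product.

\begin{lemma}\label{Lem:Elementary}
If a piece $T$ is elementary, then $\PP(T)$ is empty.
\end{lemma}

\begin{proof}
The crossing closure $K$ is a prime, non-split, alternating link. It is
obtained by filling the hollow elementary tangle with three rational tangles,
so it is a two-bridge or Montesinos link. Every such link has a minimal
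crossing diagram that is a cyclic sum of standard rational tangle diagrams.
This is classical for two-bridge links, and is due to Lickorish and
Thistlethwaite~\cite{LT} for Montesinos links. A minimal diagram of a prime
alternating link is alternating \cite[Theorem~B]{Murasugi}, so by
Corollary~\ref{Cor:Invariant} we may use this diagram to compute $\PP(K)$.
Repeatedly shrinking a bigon to a vertex reduces its graph to a small one, and
each step splits off a small graph. Hence $\PP(T)=\PP(K)$ is empty.
\end{proof}

A crossing of a piece is \emph{inessential} if some arc in the projection
sphere passes through two opposite corners at the crossing, misses the rest of
the diagram, and has both ends on the same hole. Such a crossing can be removed
by twisting at that hole.

\begin{definition}[Tangle polyhedra {\cite[Definition~3.4]{CKP}}]
Cut along a family of disjoint visible Conway spheres that is maximal, in the
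sense that any visible Conway sphere inside a piece is parallel, within that
piece, to a hole. Discard the elementary pieces, and remove the inessential
crossings from the others. The \emph{tangle polyhedra} are the checkerboard
polyhedra of the crossing closures, one for each remaining piece.
\end{definition}

Any maximal family of disjoint nontrivial squares, as used in
\cite[Theorem~3.7]{CKP}, is maximal in this sense.

\begin{proposition}\label{Prop:Tangle}
The tangle polyhedra are $\PP(L)$.
\end{proposition}

\begin{proof}
By \eqref{Eq:Rec} and Lemma~\ref{Lem:Elementary}, $\PP(L)$ is the union of the
collections $\PP(T)$ over the non-elementary pieces $T$. Fix such a piece, and
split its graph into basic graphs. This cuts $T$ along new visible Conway
spheres into smaller pieces, arranged in a tree. By maximality, each new sphere
has a side in $T$ that is a product, containing exactly one hole of $T$. Direct
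each edge of the tree away from such a side, and let $T_0$ be a sink.

Then $T$ is $T_0$ with product collars attached. So $T_0$ is homeomorphic to
$T$, is not elementary, and has a polyhedral graph $Q$. By
Lemma~\ref{Lem:Elementary}, a product contains no polyhedral piece. It follows
that $\PP(T)=\{Q\}$, that every other piece has the trefoil graph, and that the
product side of every new sphere is the side away from $T_0$.

In a piece other than $T_0$, one vertex therefore faces $T_0$, a second leads
to the unique hole of $T$ beyond that piece, and the third is a crossing. So
each collar is a chain of single crossings, which become inessential one after
another, starting from the hole. Removing them leaves $T_0$. This has no
inessential crossing, because $Q$ is simple and $3$--connected. Thus the tangle
polyhedron of $T$ is $Q$.
\end{proof}

\begin{definition}[Andreev polyhedra {\cite[Definitions~4.4 and~4.10]{CKP}}]
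A \emph{rational reduction} either replaces a rational tangle in the diagram by
one crossing, or deletes the crossings of a trivial tangle with two holes and
reconnects the strands. Alternately perform rational reductions and split along
nontrivial squares. Discard any small graph, as it reduces to a single
crossing. The \emph{Andreev polyhedra} are the polyhedral graphs that remain at
the end.
\end{definition}

\begin{theorem}\label{Thm:Equal}
The guts polyhedra, tangle polyhedra and Andreev polyhedra of a prime
alternating link $L$ all equal $\PP(L)$. In particular they are right-angled
ideal polyhedra that depend only on $L$.
\end{theorem}

\begin{proof}
By Corollaries~\ref{Cor:Invariant} and~\ref{Cor:Guts} and
Proposition~\ref{Prop:Tangle}, only the Andreev polyhedra remain to be
considered. We show that no step in their construction changes the union of the
collections $\PP$ of the current graphs. For splitting, this is \eqref{Eq:Rec}.

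A rational reduction splits off a trivial tangle and discards it. If the tangle
had two holes, the two remaining graphs are then joined along a set $A$ with
$\delta(A)=4$. The joined graph is again prime. Indeed, a vertex set nested
with $A$ gives an edge cut of one of the two graphs, and any other set $U$
satisfies
\[ \delta(U)\geq\delta(U\cap A)+\delta(U\cup A)-\delta(A)\geq4+4-4. \]
So \eqref{Eq:Rec} applies before and after the reduction, and the discarded
tangle contributes nothing by Lemma~\ref{Lem:Elementary}.
\end{proof}

\section{Right-angled volume}\label{Sec:vol}

\begin{definition}[{\cite[Definition~5.1]{CKP}}]
The \emph{right-angled volume} of $L$ is
$\volp(L)=2\sum_{Q\in\PP(L)}\vol(Q)$.
\end{definition}

By \eqref{Eq:VN}, this is a simplicial volume:
\begin{equation}\label{Eq:Volp}
\volp(L)=\tfrac12\,V(N(\Gamma)).
\end{equation}

\begin{example}
The graph of the figure-eight knot splits into two trefoil graphs. So
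$N(\Gamma)$ is a graph manifold and $\volp(L)=0$. The graph of the Borromean
rings is the octahedron, which is polyhedral. So $N(\Gamma)$ consists of four
regular ideal octahedra, and $\volp(L)$ is the volume of two of them.
\end{example}

\subsection{Cutting and doubling}
In this subsection, $M$ is any compact, orientable, irreducible $3$--manifold
whose boundary is a nonempty union of tori. We call a properly embedded,
two-sided surface \emph{essential} if each of its components is
$\pi_1$--injective, has nonempty boundary, and is neither a disk nor a boundary
parallel annulus. Such a surface is also boundary incompressible
\cite[Section~1.2]{Hatcher}.

\begin{theorem}[Agol--Storm--Thurston {\cite[Theorem~9.1]{AST}}]\label{Thm:AST}
If the interior of $M$ is hyperbolic of finite volume and $S\subset M$ is
essential, then $V(D(M\cut S))\leq2\vol(M)$.
\end{theorem}

The following extension is a routine consequence, and may be known to experts.

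\begin{proposition}\label{Prop:Cut}
If $S\subset M$ is essential, then $V(D(M\cut S))\leq2V(M)$, whether or not $M$
is hyperbolic.
\end{proposition}

\begin{proof}
By the JSJ decomposition and Thurston's hyperbolization theorem
\cite{Hatcher, Morgan}, a union $\mathcal T$ of disjoint incompressible tori
cuts $M$ into hyperbolic and Seifert fibered pieces $M_i$. Isotope $S$ to meet
$\mathcal T$ transversely in as few curves as possible, and let
$S_i=S\cap M_i$.

Since $M$ is irreducible and both surfaces are $\pi_1$--injective, the usual
innermost disk argument shows that every curve of $S\cap\mathcal T$ is
nontrivial on both. Hence $S_i$ is $\pi_1$--injective and has no disk
components. No component of $S_i$ is an annulus parallel into $\mathcal T$, by
minimality, or parallel into $\bdy M$, by hypothesis. So $S_i$ is essential in
$M_i$.

If $M_i$ is hyperbolic, then $V(D(M_i\cut S_i))\leq2V(M_i)$ by
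Theorem~\ref{Thm:AST}. If $M_i$ is Seifert fibered, then $S_i$ is isotopic to a
vertical or a horizontal surface, by Waldhausen's theorem
\cite[Section~1.2]{Hatcher}. In the first case the fibration extends over
$D(M_i\cut S_i)$. In the second, $M_i\cut S_i$ is an $I$--bundle and its double
is a circle bundle. Either way $V(D(M_i\cut S_i))=0$.

Finally, $S$ cuts $\mathcal T$ into annuli and tori. Their doubles are tori
that cut $D(M\cut S)$ into the manifolds $D(M_i\cut S_i)$. By (V2),
\[ V(D(M\cut S))\leq\sum_iV(D(M_i\cut S_i))\leq2\sum_iV(M_i)=2V(M).\qedhere \]
\end{proof}

\subsection{The volume bound}
The next lemma applies both to $M\cut B$ and to $H(\Gamma)$.

\begin{lemma}\label{Lem:Injective}
Let $\Gamma$ be a prime graph. Form an orientable manifold $W$ from two copies
of $P(\Gamma)$ by gluing corresponding faces of one color, taking edges to
edges. Let $F\subset\bdy W$ be the union of the faces of the other color. Then
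$W$ is a handlebody, and each component of $F$ is $\pi_1$--injective in $W$.
\end{lemma}

\begin{proof}
The manifold $W$ is two balls joined along disks, so it is a handlebody. It is
homotopy equivalent to the dual graph $G_W$, which has a vertex for each ball
and an edge for each glued pair of faces. Likewise $F$ is a union of faces
joined in pairs along their edges, and is homotopy equivalent to its dual graph
$G_F$.

The inclusion of $F$ corresponds to the map $G_F\to G_W$ that sends a face to
the ball containing it, and an edge of that face to the glued face on its other
side. Two faces of $\Gamma$ share at most one edge, so this map is locally
injective. It therefore sends reduced edge paths to reduced edge paths, and is
$\pi_1$--injective (compare~\cite{Stallings}).
\end{proof}

\begin{theorem}\label{Thm:Bound}
Every hyperbolic alternating link $L$ satisfies $\volp(L)\leq\vol(L)$.
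\end{theorem}

\begin{proof}
A hyperbolic link is prime and non-split. Let $M$ be its exterior, and let
$\Gamma$, $B$, $X$ and $DR$ be as in Section~\ref{Sec:geom}. Let $r$ be the
number of red faces. If $r=2$, then every blue face is a bigon and $L$ is a
$(2,q)$--torus link, which is not hyperbolic. So $r\geq3$.

\emph{First cut.} Let $S$ be the frontier of a regular neighborhood of $B$. It
divides $M$ into $M\cut B$ and an $I$--bundle over $B$. It is
$\pi_1$--injective in the first by Lemma~\ref{Lem:Injective}, and in the second
because it covers $B$. Hence it is $\pi_1$--injective in $M$. The surface $B$
is connected, with $\chi(B)=2-r<0$, so $S$ has no disk or annulus components.
Thus $S$ is essential. As $X$ is a component of $D(M\cut S)$,
Theorem~\ref{Thm:AST} gives
\[ V(X)\leq2\vol(L). \]

\emph{Second cut.} By \eqref{Eq:Double}, the surface $DR$ divides $X$ into two
copies of $H(\Gamma)$. By Lemma~\ref{Lem:Injective}, these are handlebodies in
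which $DR$ is $\pi_1$--injective. So $DR$ is $\pi_1$--injective in $X$, and $X$
is irreducible, being a union of irreducible manifolds along an incompressible
surface. The surface $DR$ has one component for each red face, with one
boundary circle for each vertex of that face, so no component is a disk. Each
component is non-separating, since the two handlebodies are also glued along
the others, so none is boundary parallel. Thus $DR$ is essential, and
Proposition~\ref{Prop:Cut} gives
\[ 2V(N(\Gamma))=V(D(X\cut DR))\leq2V(X). \]

Combining the two inequalities with \eqref{Eq:Volp},
\[ \volp(L)=\tfrac12V(N(\Gamma))\leq\tfrac12V(X)\leq\vol(L).\qedhere \]
\end{proof}

\end{document}
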